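\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[top=2.5cm,bottom=3cm,left=3.2cm,right=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{stmt}{}[section]
\newenvironment{theorem}{\begin{stmt}{\bf Theorem.}}{\end{stmt}}
\newenvironment{proposition}{\begin{stmt}{\bf Proposition.}}{\end{stmt}}
\newenvironment{corollary}{\begin{stmt}{\bf Corollary.}}{\end{stmt}}
\newenvironment{fact}{\begin{stmt}{\bf Fact.}}{\end{stmt}}
\newenvironment{assumption}{\begin{stmt}{\bf Assumption.}}{\end{stmt}}
\newenvironment{remark*}{\par\smallskip\noindent{\bf Remark.}}{\par\smallskip}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sI}{\mathcal{I}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Bs}{Bs}

\title[A short proof of the H\"oring--Secci theorem]
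{A short proof of the H\"oring--Secci theorem on anticanonical divisors of Fano fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every smooth Fano threefold carries a smooth anticanonical divisor. H\"oring and Secci proved that this fails for a smooth Fano fourfold whenever the anticanonical system has dimension at least two and its base locus is an irreducible normal surface: the general member is not even $\Q$-factorial. We give a short proof of their theorem, with no case distinction. It rests on the unimodularity of the intersection form of a single curve.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main result}

The classification of smooth Fano threefolds relies on Shokurov's theorem that a general anticanonical divisor is smooth, even when the anticanonical system has base points \cite{Sho80}. H\"oring and Voisin observed that the analogous statement is false for the square of a del Pezzo surface of degree one \cite[Ex.2.12]{HV11}. H\"oring and Secci then showed that the failure is systematic:

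\begin{theorem} \label{theorem-main} \cite[Thm.1.3]{HS25a}
Consider a smooth Fano fourfold $X$ with $h^0(X,\sO_X(-K_X)) \geq 3$ whose anticanonical base locus $B := \Bs|-K_X|$ is an irreducible normal surface. If $Y \in |-K_X|$ is general, then $Y$ is not $\Q$-factorial, and hence not smooth.
\end{theorem}

Their classification of Fano fourfolds with $h^0(X,\sO_X(-K_X)) \geq 4$ whose anticanonical base scheme is a smooth irreducible surface \cite{HS25b} builds on this result. The borderline value three has also become relevant, since Secci has constructed a fourfold with three anticanonical sections and a two-dimensional base locus \cite[Thm.1.3]{Sec26}.

The purpose of this note is to give a short proof of Theorem \ref{theorem-main}. We start from the same setup as \cite{HS25a} and from the same background theorems of Kawamata and H\"oring--Voisin, but we use none of the results proved in \cite{HS25a, HS25b}.

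\subsection{The setup} \label{setup}

The following reduction is taken from \cite[Sect.1.2]{HS25a}. Let $X$, $B$ and $Y$ be as in Theorem \ref{theorem-main}. We write $A$ for $-K_X$ and for its restrictions. By Theorem \ref{theorem-elephant} the divisor $Y$ is a Calabi--Yau threefold with isolated canonical singularities.

As $H^1(X,\sO_X)=0$, every section of $\sO_Y(A)$ extends to $X$. So the linear system $|\sO_Y(A)|$ has positive dimension and base locus $B$. Its general member $D$ is reduced by Theorem \ref{theorem-kawamata}, hence
$$
D = M + B,
$$
where $M \neq 0$ is a general member of a complete linear system $|M|$ without fixed component, and $\Bs|M| \subset B$. If Theorem \ref{theorem-main} were false, we could make the following

\begin{assumption} \label{assumption}
The Weil divisor $B \subset Y$ is $\Q$-Cartier.
\end{assumption}

The link of an isolated hypersurface singularity of dimension three is simply connected \cite[Thm.5.2]{Mil68}, so the local index-one covers of $B$ are trivial. Thus $B$ is Cartier, and so is $M$. By the Lefschetz theorem for Picard groups \cite[Ex.3.1.25]{Laz04} there is a divisor $B_X$ on $X$, not necessarily effective, with $\sO_Y(B_X) \simeq \sO_Y(B)$. Finally we set
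$$
\Delta := M \cap B .
$$
We refer to these data, including Assumption \ref{assumption}, as Setup \ref{setup}.

\subsection{General strategy and structure of the proof}

The proof in \cite{HS25a} depends on whether $A-B_X$ is nef and, if it is, on the dimension of the image of the associated contraction. Among its tools are Fujino's extension theorems, inversion of adjunction, positivity of direct images and of second Chern classes, and the classification of certain extremal contractions and polarised surfaces.

We replace this analysis by a study of the lattice $H^1(\Delta,\Z)$. Write $q$ for the irregularity.
\begin{itemize}
\item The surface $M$ extends to a divisor in $X$, and Serre duality on $X$ gives $q(M) \leq q(B)$ (Proposition \ref{proposition-extension}).
\item Since $M$ moves, the Hodge--Riemann relations force $H^1(M,\Z)$ and $H^1(B,\Z)$ to be orthogonal on $\Delta$ (Proposition \ref{proposition-orthogonal}).
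\item Since $\Delta$ lies in the base locus, $H^1(\Delta,\Z)$ is unimodular and equal to the direct sum of these two groups (Proposition \ref{proposition-splitting}).
\end{itemize}
It follows that $B$ is irregular, and its Albanese map is a fibration over a curve $C$. An orthogonal summand of a unimodular lattice is unimodular, so $\Delta$ has degree one over $C$. This quickly leads to a contradiction in Section \ref{section-conclusion}. For comparison, the elliptic ruled surface \cite[Ex.4.3]{HS25a}, which accounts for the hardest case of the original proof, is excluded simply because the degree would be three.

Orthogonal splittings of the lattice of a curve are a classical tool: they underlie the decomposition of principally polarised abelian varieties used by Clemens and Griffiths \cite[\S 3]{CG72}. The points of contact with \cite{HS25a} are indicated where they occur.

\subsection{Future research}

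H\"oring and Secci expect Theorem \ref{theorem-main} to remain true if the base locus merely contains a surface. We do not prove this. The argument below needs $M$ and $B$ to be normal, so that their Picard varieties are compact. In general one would have to allow semi-abelian varieties.

\section{Notation and basic facts}

All schemes are projective over $\CC$. Varieties are irreducible, whereas a normal scheme may be disconnected. Singularities of pairs are defined as in \cite{KM98}. For a scheme $V$ we set $q(V) := h^1(V,\sO_V)$ and write $b_i(V)$ for its Betti numbers. A fibration is a surjective morphism with connected fibres. The normalisation of a reduced curve $\Gamma$ is denoted by $\tilde\Gamma$.

The next four facts are classical.

\begin{fact} \label{fact-lefschetz} \cite[Part II, \S 1.2, \S 2.2]{GM88}
Let $V$ be a variety of dimension $n$ that is locally a complete intersection, and let $H \subset V$ be any effective ample Cartier divisor. Then $H_i(H,\Z) \to H_i(V,\Z)$ is an isomorphism for $i \leq n-2$.
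\end{fact}

\begin{fact} \label{fact-albanese}
A normal variety $V$ admits a morphism $a \colon V \to \Alb(V)$ to an abelian variety of dimension $q(V)$ that induces an isomorphism on $H^1(-,\Z)$. In particular $b_1(V)=2q(V)$.
\end{fact}

\begin{proof}
The group $\Pic^0(V)$ is an abelian variety of dimension $q(V)$. The Poincar\'e bundle defines a morphism from $V$ to its dual, which induces an isomorphism on $\Pic^0$ \cite[Thm.5.4, Cor.5.14, Rem.5.25]{Kle05}. The exponential sequence identifies $H^1(-,\Z)$ with the fundamental group of $\Pic^0(-)$.
\end{proof}

\begin{fact} \label{fact-curve}
A reduced curve $\Gamma$ satisfies $b_1(\Gamma) \leq 2q(\Gamma)$. If equality holds, then $H^1(\Gamma,\Z) \to H^1(\tilde\Gamma,\Z)$ is an isomorphism.
\end{fact}

\begin{proof}
Let $\nu \colon \tilde\Gamma \to \Gamma$ be the normalisation. The sheaves $\nu_*\Z_{\tilde\Gamma}/\Z_\Gamma$ and $\nu_*\sO_{\tilde\Gamma}/\sO_\Gamma$ have finite support, and the total rank $r$ of the first is at most the length $\delta$ of the second. Set $c := b_0(\tilde\Gamma)-b_0(\Gamma)$. By the long exact sequences, $H^1(\Gamma,\Z) \to H^1(\tilde\Gamma,\Z)$ is surjective with free kernel of rank $t := r-c$, and $q(\Gamma) = q(\tilde\Gamma)+\delta-c \geq q(\tilde\Gamma)+t$. Hence $b_1(\Gamma) = 2q(\tilde\Gamma)+t \leq 2q(\Gamma)-t$.
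\end{proof}

\begin{fact} \label{fact-surface} {\rm (cf.\ \cite[Lemma 4.1]{HS25a})}
Let $S$ be an irreducible normal surface with $h^0(S,\omega_S)=0$ and $q(S)>0$. Then there is a fibration $\alpha \colon S \to C$ onto a smooth curve of genus $q(S)$ that induces an isomorphism on $H^1(-,\Z)$. If its general fibre is not rational, then $q(S)=1$.
\end{fact}

\begin{proof}
A resolution $S'$ of $S$ has no nonzero holomorphic two-form, so the image of $a \colon S \to \Alb(S)$ is a curve. Let $\alpha$ be the fibration in the Stein factorisation of $a$. On $H^1(-,\Z)$ the map $\alpha^*$ is injective because $\alpha$ is a fibration, and surjective because $a^*$ is. If the general fibre is not rational, then $S'$ is not ruled, and Castelnuovo's inequality \cite[Thm.X.4]{Bea96} gives $0 \leq \chi(\sO_{S'}) = 1-q(S') \leq 1-q(C)$.
\end{proof}

\subsection{Anticanonical divisors on Fano fourfolds}

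These are the two background theorems used in the setup.

\begin{theorem} \label{theorem-elephant} \cite[Thm.5.2]{Kaw00}, \cite[Thm.1.7]{HV11}
On a smooth Fano fourfold, a general anticanonical divisor $Y$ is a normal variety with at most isolated canonical singularities.
\end{theorem}

\begin{theorem} \label{theorem-kawamata} \cite[Prop.4.2]{Kaw00}
Suppose that $Y$ is a threefold with canonical singularities and $\omega_Y \simeq \sO_Y$. If $D$ is a general member of the complete linear system of an ample Cartier divisor, then $(Y,D)$ is log canonical.
\end{theorem}

In Theorem \ref{theorem-elephant}, adjunction and Kodaira vanishing give $\omega_Y \simeq \sO_Y$ and $H^1(Y,\sO_Y)=H^2(Y,\sO_Y)=0$. For an effective Cartier divisor $S \subset Y$, the ideal sequence and Serre duality therefore yield
\begin{equation} \label{eq-q}
q(S) = h^2(Y,\sO_Y(-S)) = h^1(Y,\sO_Y(S)).
\end{equation}

\begin{corollary} \label{corollary-basic}
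In Setup \ref{setup} the following statements hold.
\begin{enumerate}[\rm a)]
\item The surface $D$ is connected and $H_1(D,\Z)=0$.
\item The surface $M$ is normal, and $\Delta$ is a nonempty reduced curve.
\item We have $h^0(B,\omega_B)=0$, $\ \sO_B(K_B+\Delta) \simeq \sO_B(A)$ and $\omega_\Delta \simeq \sO_\Delta(A)$. In particular
\begin{equation} \label{eq-genus}
q(\Delta) = h^0(\Delta,\sO_\Delta) + \tfrac{1}{2}\, A \cdot \Delta \geq 2 .
\end{equation}
\end{enumerate}
\end{corollary}

\begin{proof}
a) The Fano manifold $X$ is simply connected. Apply Fact \ref{fact-lefschetz} to $Y \subset X$ and then to $D \subset Y$.

b) By a) the curve $\Delta$ is nonempty. At its generic points $Y$ is smooth and $(Y,M+B)$ is log canonical, so there $M$ and $B$ are smooth and transverse \cite[Thm.2.31]{Kol13}. By Bertini's theorem $M$ is smooth outside $B \cup Y_{\rm sing}$. Thus $M$ has finitely many singular points and $\Delta$ is generically reduced. Both schemes are Cohen--Macaulay, so b) follows.

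c) Since $B$ is a fixed divisor we have $h^0(Y,\sO_Y(B))=1$. The exact sequence $0 \to \sO_Y \to \sO_Y(B) \to \omega_B \to 0$ then gives $h^0(B,\omega_B)=0$. The two isomorphisms are the adjunction formula. The equality in \eqref{eq-genus} is Riemann--Roch, and it shows that the integer $q(\Delta)$ exceeds one.
\end{proof}

\section{Positivity arguments}

We first extend $M$ to the fourfold. Note that $M$ is not assumed to be connected.

\begin{proposition} \label{proposition-extension}
In Setup \ref{setup} there is a normal divisor $W \subset X$ with $W|_Y = M$. The restriction $H^1(W,\Z) \to H^1(M,\Z)$ is an isomorphism, and
$$
q(M) \leq q(B).
$$
\end{proposition}

\begin{proof}
Let $k \geq 1$ and $i \leq 2$. For small rational $\epsilon>0$ the pair $(Y,(1-\epsilon)B)$ is klt and $kA+\epsilon B$ is ample. So Kawamata--Viehweg vanishing \cite[Thm.2.70]{KM98} and Serre duality give $H^i(Y,\sO_Y(-B-kA))=0$. Hence the maps
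$$
H^i(X,\sO_X(-B_X-(k+1)A)) \to H^i(X,\sO_X(-B_X-kA))
$$
are surjective. These groups vanish for $k \gg 0$, so $H^i(X,\sO_X(-B_X-A))=0$ and we obtain injections
$$
H^i(X,\sO_X(-B_X)) \hookrightarrow H^i(Y,\sO_Y(-B)) \qquad (i \leq 2).
$$
For $i=1$ the target is zero, since $B$ is integral and $q(Y)=0$. For $i=2$ it has dimension $q(B)$ by \eqref{eq-q}.

By the case $i=1$ and the exact sequence
$$
0 \to \sO_X(-B_X) \to \sO_X(A-B_X) \to \sO_Y(M) \to 0,
$$
there is a divisor $W \in |A-B_X|$ with $W|_Y=M$. It is smooth at every smooth point of its Cartier divisor $M$. So $W_{\rm sing}$ meets the ample divisor $Y$ in a finite set, and has dimension at most one. Thus the hypersurface $W$ is normal.

Fact \ref{fact-lefschetz}, applied to each component of $W$, shows that $H^1(W,\Z) \simeq H^1(M,\Z)$. Hence $q(M)=q(W)$ by Fact \ref{fact-albanese}. Finally $H^1(X,\sO_X)=H^2(X,\sO_X)=0$, and $K_X+W$ is linearly equivalent to $-B_X$. Serre duality on $X$ now gives
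\[
q(W) = h^2(X,\sO_X(-W)) = h^2(X,\sO_X(-B_X)) \leq q(B). \qedhere
\]
\end{proof}

\begin{remark*}
One can check that $q(M)=h^0(B,\sO_B(A))$. In this form the inequality appears in \cite[Prop.5.11]{HS25a}, where it is deduced from Fujino's extension theorem under the hypothesis that $B_X$ is effective. The extension of $M$ is obtained in \cite[Prop.5.7]{HS25a} when $M$ is not nef.
\end{remark*}

Next we exploit the mobility of $M$.

\begin{proposition} \label{proposition-orthogonal}
In Setup \ref{setup}, let $\beta \in H^1(M,\CC)$.
\begin{enumerate}[\rm a)]
\item For every $\gamma \in H^1(B,\CC)$ we have $\int_\Delta \beta \cup \gamma = 0$.
\item For every irreducible curve $\Gamma \subset \Bs|M|$, the pull-back of $\beta$ to $\tilde\Gamma$ is zero.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition \ref{proposition-extension} we can view $\beta$ as a class on $W$. Both statements are stable under sums and complex conjugation. So by Fact \ref{fact-albanese} we may assume that, on each component of $W$, the class $\beta$ is the pull-back of a holomorphic one-form on an abelian variety.

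{\em 1st step. The Gysin image of $\beta$.}
Extend $\beta$ to an open neighbourhood $U$ of $W$ that retracts onto $W$, and let $\theta \in H^2(U,U \setminus W)$ be the class of the divisor $W$, cf.\ \cite[\S 19.2]{Ful98}. Let $\xi \in H^3(X,\CC)$ be the image of
$$
\theta \cup \beta \in H^3(U,U \setminus W) = H^3(X,X \setminus W).
$$
By construction $\xi|_W = c_1(W) \cup \beta$, and
\begin{equation} \label{eq-gysin}
\int_V \xi \cup \gamma = \int_{W|_V} \beta \cup \gamma
\end{equation}
for every subvariety $V \subset X$ not contained in $W$ and every $\gamma \in H^{2\dim V-3}(V,\CC)$. The case $V=X$ shows that $\xi$ is the push-forward of a holomorphic one-form from a resolution of $W$, so $\xi$ has type $(2,1)$. It is primitive with respect to $A$, because $\xi \cup c_1(A)^2 \in H^7(X,\CC)=0$.

{\em 2nd step. The class $\xi$ vanishes.}
For a primitive class of type $(2,1)$, the Hodge--Riemann relations \cite[Thm.6.32]{Voi02} say that
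$$
N := \sqrt{-1} \int_X \xi \cup \bar\xi \cup c_1(A) \leq 0,
$$
with equality only if $\xi=0$. Choose $M' \in |M|$ having no common component with $M$, and write $M'|_M = \sum n_j \Gamma_j$ with $n_j>0$. This cycle represents $c_1(W) \cup c_1(A)$ on $W$. By the first step
$$
N = \sqrt{-1} \int_W \beta \cup \bar\beta \cup c_1(W) \cup c_1(A)
= \sum_j n_j \, \sqrt{-1} \int_{\tilde\Gamma_j} \beta \wedge \bar\beta .
$$
Since $\beta$ is a holomorphic form on $\tilde\Gamma_j$, each term on the right is nonnegative, and is zero only if $\beta$ vanishes on $\tilde\Gamma_j$. We conclude that $\xi=0$ and that $\beta$ vanishes on every $\tilde\Gamma_j$.

Every irreducible curve in $\Bs|M|$ is one of the $\Gamma_j$, which proves b). Since $W|_B=\Delta$, statement a) is \eqref{eq-gysin} for $V=B$.
\end{proof}

\section{The lattice of the double curve}

Set $\Lambda := H^1(\tilde\Delta,\Z)$. By Poincar\'e duality on the components of $\tilde\Delta$, the intersection form $(x,y) \mapsto \int_{\tilde\Delta} x \cup y$ on $\Lambda$ is unimodular.

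\begin{proposition} \label{proposition-splitting}
In Setup \ref{setup} we have $q(\Delta)=q(M)+q(B)$, and pull-back induces an orthogonal decomposition
$$
\Lambda = H^1(M,\Z) \oplus H^1(B,\Z).
$$
\end{proposition}

\begin{proof}
Every section of $\sO_Y(A)$ vanishes on $\Delta \subset B$. Therefore $H^0(\Delta,\omega_\Delta) = H^0(\Delta,\sO_\Delta(A))$ injects into $H^1(Y,\sI_\Delta(A))$. The Koszul sequence
$$
0 \to \sO_Y \to \sO_Y(M) \oplus \sO_Y(B) \to \sI_\Delta(A) \to 0,
$$
together with $H^2(Y,\sO_Y)=0$ and \eqref{eq-q}, gives
\begin{equation} \label{eq-upper}
q(\Delta) = h^0(\Delta,\omega_\Delta) \leq q(M)+q(B).
\end{equation}

On the other hand $H_1(M \cup B,\Z)=0$ by Corollary \ref{corollary-basic}. So the Mayer--Vietoris map $H_1(\Delta,\Z) \to H_1(M,\Z) \oplus H_1(B,\Z)$ is surjective. Applying ${\rm Hom}(-,\Z)$ we see that
$$
\rho \colon H^1(M,\Z) \oplus H^1(B,\Z) \to H^1(\Delta,\Z)
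$$
is injective with torsion-free cokernel. Since $M$ and $B$ are normal, Facts \ref{fact-albanese} and \ref{fact-curve} yield
$$
2q(M)+2q(B) = b_1(M)+b_1(B) \leq b_1(\Delta) \leq 2q(\Delta).
$$
By \eqref{eq-upper} both inequalities are equalities. The first equality shows that $\rho$ is an isomorphism, and the second that $H^1(\Delta,\Z) \simeq \Lambda$. The two summands are orthogonal by Proposition \ref{proposition-orthogonal}~a).
\end{proof}

\section{The conclusion} \label{section-conclusion}

\begin{proof}[Proof of Theorem \ref{theorem-main}]
Suppose that $Y$ is $\Q$-factorial, so that we are in Setup \ref{setup}. By \eqref{eq-genus} and Propositions \ref{proposition-splitting} and \ref{proposition-extension} we have
\begin{equation} \label{eq-chain}
2 \leq q(\Delta) = q(M)+q(B) \leq 2q(B).
\end{equation}
Thus $q(B)>0$, and $h^0(B,\omega_B)=0$ by Corollary \ref{corollary-basic}. Let $\alpha \colon B \to C$ be the fibration of Fact \ref{fact-surface}. Its general fibre $F$ is a smooth curve in the smooth locus of $B$.

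{\em 1st step. We have $\Delta \cdot F=1$.}
The number $d := \Delta \cdot F \geq 0$ is the total degree of $\tilde\Delta \to C$. So the form of $\Lambda$ restricts on $H^1(B,\Z)=H^1(C,\Z) \neq 0$ to $d$ times the intersection form of $C$. This restriction is unimodular, because $H^1(B,\Z)$ is an orthogonal summand of $\Lambda$. Hence $d=1$.

{\em 2nd step. We describe $\Delta$.}
We have $K_B \cdot F = A \cdot F - \Delta \cdot F \geq 0$, so $F$ is not rational. By Fact \ref{fact-surface} we get $q(B)=1$, that is, $C$ is elliptic. Now \eqref{eq-chain} gives $q(\Delta)=2$, so $\Lambda$ has rank four, and \eqref{eq-genus} gives $A \cdot \Delta=2$. In particular $\Delta$ has at most two irreducible components.

By the first step exactly one component $\Delta_1$ dominates $C$, and $\tilde\Delta_1 \simeq C$. As $\Lambda$ has rank four, it follows that
$$
\Delta = \Delta_1+\Delta_2,
$$
where $\Delta_2$ is an irreducible curve of geometric genus one in a fibre of $\alpha$. The projection $\Lambda \to H^1(\tilde\Delta_2,\Z) \simeq \Z^2$ vanishes on $H^1(B,\Z)=H^1(C,\Z)$, so it does not vanish on $H^1(M,\Z)$. By Proposition \ref{proposition-orthogonal}~b) we obtain $\Delta_2 \not\subset \Bs|M|$.

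{\em 3rd step. The contradiction.}
Choose $M' \in |M|$ not containing $\Delta_2$. Then $M'|_B-\Delta$ is the divisor of a rational function $h$ on $B$, and the polar divisor $P$ of $h$ satisfies $\Delta_2 \leq P \leq \Delta$. On the non-rational curve $F$ the function $h$ has at most one pole, counted with multiplicity, so it is constant there. Thus $h=\alpha^*h_0$ for a rational function $h_0$ on $C$, and $P$ is the pull-back of the polar divisor of $h_0$. In particular $P$ does not contain $\Delta_1$, so $P$ is the prime divisor $\Delta_2$. Therefore $h_0$ has exactly one pole, and this pole is simple. No such function exists on an elliptic curve.
\end{proof}

\end{document}
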